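# A short proof of the Gursky–Viaclovsky rigidity and stability theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gursky and Viaclovsky proved that an Einstein metric satisfying a spectral condition is an isolated critical point, or a strict local minimizer, of the normalized functional $\int(|Ric|^2+\tau R^2)$. We prove both results, and their versions for the Weyl functional, by one short argument. It uses no slice theorem and no Kuranishi map, and the Euler–Lagrange equation is never computed.

## 1. Introduction

Let $(M^n,g)$ be a closed connected Einstein manifold, $n\ge3$, with scalar curvature $R$. For a metric $\gamma$ of volume $V_\gamma$, set
$$F(\gamma)=V_\gamma^{\frac4n-1}\int_M\big(|Ric_\gamma|^2+\tau R_\gamma^2\big)\,dV_\gamma .$$
Fix an integer $m\ge2$ and $\alpha\in(0,1)$. A $C^{m,\alpha}$ metric $\gamma$ is *critical* if $dF_\gamma=0$. We call it *trivial* if $\gamma=e^c\phi^*g$ for a constant $c$ and a $C^{m+1,\alpha}$ diffeomorphism $\phi$.

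Write $\Delta=\operatorname{tr}\nabla^2$ and $\Delta_Lh_{ij}=\Delta h_{ij}+2R_{ipjq}h^{pq}-\frac2nRh_{ij}$. We use two spectra:

* $\Sigma_{TT}$ is the spectrum of $-\Delta_L$ on trace-free, divergence-free (TT) tensors.
* $\Sigma_0$ is the spectrum of $-\Delta$ on functions, with the values $0$ and $\frac R{n-1}$ removed.

Put $a=\tau+\frac1n$, $\tau_c=-\frac n{4(n-1)}$, and
$$p(\mu)=\tfrac12\Big(\mu-\tfrac2nR\Big)\Big(\mu-\big(\tfrac4n+2\tau\big)R\Big),\qquad
q(\nu)=\tfrac{(n-2)^2}{2n}\,\nu+a\big(2(n-1)\nu+(n-4)R\big).$$
The affine function $q$ has slope $2(n-1)(\tau-\tau_c)$. Finally, $H^1_\tau$ is the space of infinitesimal deformations of [GV], whose definition is recalled in §5.

**Theorem 1.** *In (a) and (b), assume $\tau\ne\tau_c$.*

**(a) Rigidity.** *Suppose $p$ has no zero in $\Sigma_{TT}$ and $q$ has no zero in $\Sigma_0$. Then every critical metric in some $C^{m,\alpha}$ neighborhood of $g$ is trivial. Moreover $H^1_\tau=0$, except on the round sphere, where $H^1_\tau=\{fg: f\text{ is a first spherical harmonic}\}$.*

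**(b) Stability.** *Suppose $p>0$ on $\Sigma_{TT}$ and $q>0$ on $\Sigma_0$. Then there is $\kappa>0$ such that every $\tilde g$ in some $C^{m,\alpha}$ neighborhood of $g$ satisfies*
$$F(\tilde g)\ge F(g)+\kappa\|\tilde g-g_1\|_{H^2}^2$$
*for some trivial metric $g_1$. In particular $F(\tilde g)\geq F(g)$, with equality exactly when $\tilde g$ is trivial.*

**(c) The Bach case.** *If $n=4$ and $\tau=-\frac13$, then (a) and (b) hold with no hypothesis on $q$. Here the $c$ in "trivial" may be any $C^{m,\alpha}$ function, and $H^1_\tau=0$ with no exception.*

### Previous work

These results are due to Gursky and Viaclovsky [GV]. Theorem 1 contains their main Theorems 1.2, 1.4 and 1.6, as well as the versions for general $\tau$ in their §§4–6. We check this in §6. Earlier, Muto [Mu] proved infinitesimal stability of the sphere for $\int|Rm|^2$, and Kobayashi [Ko] computed the second variation of the Weyl functional at Einstein four-manifolds. The lectures [V] present the case of $S^4$, and [SW, BM] treat further functionals and backgrounds. I know of no earlier proof of the general theorems that is simpler than the original.

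That proof has three parts.

* The Hessian is found by linearizing the fourth-order Euler–Lagrange equation term by term.
* For rigidity, a gauge-fixed nonlinear fourth-order operator is constructed. One proves ellipticity, regularity and quadratic estimates for it, and then builds a Kuranishi map.
* Nearby metrics are put into gauge by three versions of the Ebin–Palais slice theorem.

### What is new

The contribution of this paper is the proof, which replaces each of these parts.

1. $F$ is a multiple of the square of the Einstein–Hilbert functional, plus squares of quantities that vanish at $g$. Its Hessian therefore follows from first variations of curvature, and comes out already factored (§3).
2. No gauge is fixed. We write a nearby metric as $\tilde g=g_1+h$, with $g_1$ trivial and $h$ in a *fixed* linear space. This follows directly from the open mapping theorem for $C^1$ maps, and the sphere needs no separate argument (§4).
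3. Rigidity and stability both follow from one inequality, (8), along the segment from $g_1$ to $\tilde g$ (§5). As a by-product, rigidity holds in a $C^{2,\alpha}$ neighborhood, where [GV] states it in $C^{4,\alpha}$.

Several ingredients are borrowed. The linear splitting in §4 is York's [Y], and smoothness of the orbit of a smooth metric goes back to Ebin [E]. Expanding about a nearby point of a critical manifold is a familiar device [FM, BE]. Comparing Hessians in $H^2$ is taken from [GV, §6]. We do not reprove the Kuranishi description in [GV] of the moduli space at general critical metrics, since Theorem 1 does not need it.

## 2. Standard facts

We rescale so that $V_g=1$. Unmarked operators refer to $g$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2(g)$ product and norm. A prime denotes linearization at $g$, and $\mathring\nabla^2$ is the trace-free Hessian.

Besides linear theory for second-order elliptic operators, we use the following facts.

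**(F1) First variations** [B, 1.174, 4.17]. We have
$$Ric'h=\tfrac12\big(-\Delta_Lh+\mathcal L_{\operatorname{div}h}\,g-\nabla^2\operatorname{tr}h\big).$$
The $L^2$ gradients of $\int R_\gamma\,dV_\gamma$ and $V_\gamma$ are $\frac12R_\gamma\gamma-Ric_\gamma$ and $\frac12\gamma$.

**(F2) Commutation** [L]. We have $\Delta_L(fg)=(\Delta f)g$. On an Einstein manifold, trace and divergence intertwine $-\Delta_L$ with the Hodge Laplacian. Hence the spectral projections of $\Delta_L$ preserve TT tensors.

**(F3) Open mapping** [Gr]. If a $C^1$ map $\Phi$ between Banach spaces has surjective derivative at $0$, then the image of every neighborhood of $0$ is a neighborhood of $\Phi(0)$.

**(F4) Bochner's formula.** For functions, $(\nabla^2f,\nabla^2w)=(\Delta f,\Delta w)-\frac Rn(df,dw)$. So if $-\Delta f=\nu f$, then
$$(\mathring\nabla^2f,\mathring\nabla^2w)=\tfrac\nu n\big((n-1)\nu-R\big)(f,w).\tag{1}$$

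Taking $w=f$ in (1) shows that $(n-1)\nu>R$ for all $\nu\in\Sigma_0$.

Let $\Lambda$ be the space of mean-zero functions with $-\Delta f=\frac R{n-1}f$. If $0\neq f\in\Lambda$, then $R>0$, and (1) gives $\nabla^2f=-\frac R{n(n-1)}fg$. Thus *$fg$ is a Lie derivative of $g$ for every $f\in\Lambda$.* By Obata's theorem [O], this Hessian equation has a nonzero solution only on the round sphere, where $\Lambda$ is the space of first spherical harmonics. Obata's theorem is used only to identify $H^1_\tau$.

By the elliptic estimate, we may define the Sobolev norm by $\|h\|_{H^2}^2=\|h\|^2+\|\Delta_Lh\|^2$.

## 3. The Hessian

Let $E_\gamma$ be the trace-free Ricci tensor, let $\rho_\gamma$ be $R_\gamma$ minus its mean value, and let $S(\gamma)=V_\gamma^{2/n-1}\int R_\gamma\,dV_\gamma$. Since $|Ric|^2+\tau R^2=|E|^2+aR^2$ for every metric,
$$F(\gamma)=V_\gamma^{\frac4n-1}\int\big(|E_\gamma|^2+a\rho_\gamma^2\big)\,dV_\gamma+a\,S(\gamma)^2.\tag{2}$$
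By (F1),
$$dS_\gamma(k)=V_\gamma^{\frac2n-1}\int\Big(-\langle E_\gamma,k\rangle_\gamma+\tfrac{n-2}{2n}\,\rho_\gamma\operatorname{tr}_\gamma k\Big)dV_\gamma .$$

At $g$ we have $E=0$, $\rho=0$, $dS=0$ and $S=R$. So $g$ is critical for $F$. In the Hessian $B=d^2F_g$, only the terms in which every factor $E$ or $\rho$ is differentiated survive:
$$B(h,k)=2\big(E'h,\;E'k-aR\,k\big)+2a\Big(\rho'h,\;\rho'k+\tfrac{n-2}{2n}R\operatorname{tr}k\Big).\tag{3}$$

**Lemma 2.** *Let $z,y$ be smooth TT tensors with $-\Delta_Lz=\mu z$. Let $f,w$ be smooth mean-zero functions with $-\Delta f=\nu f$. Then*
$$B(z,y)=p(\mu)(z,y),\qquad B(z,wg)=0,\qquad B(fg,wg)=\big((n-1)\nu-R\big)\,q(\nu)\,(f,w).$$

*Proof.* The trace-free part of $Ric'h-\frac Rnh$ is $E'h$. Its trace, less the mean value, is $\rho'h$. So (F1) gives
$$E'y=\tfrac12\big(-\Delta_L-\tfrac2nR\big)y,\qquad \rho'y=0,$$
$$E'(wg)=-\tfrac{n-2}2\mathring\nabla^2w,\qquad \rho'(wg)=-(n-1)\Delta w-Rw.$$
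Substitute these in (3). First,
$$B(z,y)=\tfrac12\big(\mu-\tfrac2nR\big)\big(\mu-\tfrac2nR-2aR\big)(z,y)=p(\mu)(z,y).$$
Next, $E'z$ is TT, hence orthogonal to $\mathring\nabla^2w$ and to $wg$. So $B(z,wg)=0$. Finally, with $\ell=(n-1)\nu-R$, formula (1) gives
$$B(fg,wg)=\Big[\tfrac{(n-2)^2}{2n}\,\nu\ell+2a\ell\big(\ell+\tfrac{n-2}2R\big)\Big](f,w)=\ell\,q(\nu)\,(f,w).\qquad\blacksquare$$

Let $\mathcal X$ be the Banach space of $C^{m,\alpha}$ symmetric 2-tensors. Define the closed subspace
$$\mathcal V=\{z+fg\in\mathcal X:\ z\text{ is TT},\ \ f\perp\mathbb R\oplus\Lambda\}.$$
In the Bach case, let $\mathcal V$ consist of the TT tensors in $\mathcal X$ only.

**Lemma 3.** *Under the hypotheses of (a), there is $\kappa>0$ such that for every $h\in\mathcal V$ there is $h^\sharp\in\mathcal V$ with*
$$\|h^\sharp\|_{H^2}=\|h\|_{H^2},\qquad B(h,h^\sharp)\ge4\kappa\|h\|_{H^2}^2.\tag{4}$$
*Under the hypotheses of (b), one can take $h^\sharp=h$. The same holds in the Bach case.*

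*Proof.* By (F2), there is an orthonormal system of smooth eigentensors $e_i\in\mathcal V$, with $-\Delta_Le_i=\lambda_ie_i$, in which every $h\in\mathcal V$ can be expanded. Each $e_i$ is either TT with $\lambda_i\in\Sigma_{TT}$, or pure trace with $\lambda_i\in\Sigma_0$. The expansion $h=\sum h_ie_i$ converges in $H^2$, and $\|h\|_{H^2}^2=\sum(1+\lambda_i^2)h_i^2$.

By (3), $B$ is continuous on $H^2$. Lemma 2 therefore gives $B(h,k)=\sum b_ih_ik_i$ on $\mathcal V$, where
$$b_i=p(\lambda_i)\quad\text{or}\quad b_i=\tfrac1n\big((n-1)\lambda_i-R\big)q(\lambda_i),$$
according to the type of $e_i$. Both polynomials have degree exactly two, because $\tau\neq\tau_c$. (In the Bach case only the first occurs.) No $b_i$ vanishes, and only finitely many $\lambda_i$ lie below any given bound. Hence $|b_i|\ge4\kappa(1+\lambda_i^2)$ for some $\kappa>0$.

Now $h^\sharp=\sum\operatorname{sgn}(b_i)h_ie_i$ satisfies (4). If $h=z+fg$, then $h^\sharp$ differs from $z+\operatorname{sgn}(\tau-\tau_c)fg$ by a finite combination of the $e_i$. So $h^\sharp\in\mathcal V$. Under (b), all the $b_i$ are positive. $\blacksquare$

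We also need continuity of the Hessian: for $\gamma$ near $g$ in $C^2$,
$$\big|d^2F_\gamma(h,k)-B(h,k)\big|\le C\|\gamma-g\|_{C^2}\|h\|_{H^2}\|k\|_{H^2}.\tag{5}$$
To see this, write $F=V^{4/n-1}I$. Both $V$ and $I$ have the form $\int L(j^2\gamma)\,dV_g$, where $L$ is a smooth function of the 2-jet $j^2\gamma$. The first two derivatives of such an integral are
$$\int DL(j^2\gamma)(j^2h)\,dV_g\qquad\text{and}\qquad\int D^2L(j^2\gamma)(j^2h,j^2k)\,dV_g .$$
The coefficients $L$, $DL$, $D^2L$ differ from their values at $g$ by $O(\|\gamma-g\|_{C^2})$, uniformly on $M$. The product rule and the Cauchy–Schwarz inequality give (5).

## 4. Decomposing nearby metrics

The map $\gamma\mapsto e^c\phi^*\gamma$ is a bounded linear automorphism of $\mathcal X$ that preserves $F$. In the Bach case $c$ may be a function, because the Chern–Gauss–Bonnet formula reads
$$\int|W|^2\,dV=32\pi^2\chi(M)+2F\tag{6}$$
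and the left side is conformally invariant. Consequently,
$$dF_{g_1}=0\quad\text{and}\quad F(g_1)=F(g)\qquad\text{for every trivial metric }g_1.\tag{7}$$

Let $KX$ be the trace-free part of $\mathcal L_Xg$. Its formal adjoint $K^*$ sends a tensor to $-2$ times the divergence of its trace-free part. So $K^*k=0$ exactly when $k=z+fg$ with $z$ TT.

**Lemma 4.** *Given $\varepsilon>0$, every $\tilde g$ sufficiently near $g$ in $\mathcal X$ can be written as $\tilde g=g_1+h$, with $g_1$ trivial, $h\in\mathcal V$, and $\|g_1-g\|_{\mathcal X}+\|h\|_{\mathcal X}<\varepsilon$.*

*Proof.* For a small $C^{m+1,\alpha}$ vector field $X$, the map $\phi_X(x)=\exp_xX(x)$ is a $C^{m+1,\alpha}$ diffeomorphism. Define
$$\Phi(X,c,h)=e^c\phi_X^*g+h\in\mathcal X,$$
where $h\in\mathcal V$ and $c\in\mathbb R$. In the Bach case take $c\in C^{m,\alpha}(M)$.

Since $g$ and $\exp$ are smooth, $(\phi_X^*g)(x)$ is a smooth function of $(x,X(x),\nabla X(x))$. Substitution into a fixed smooth function is a smooth operation on the Banach algebra $C^{m,\alpha}$, by Taylor's formula. So $\Phi$ is smooth. No derivatives are lost, because only the smooth metric $g$ is pulled back. We have $\Phi(0)=g$ and
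$$d\Phi_0(X,c,h)=\mathcal L_Xg+cg+h.$$
By (F3), it suffices to show that $d\Phi_0$ is onto.

The operator $K^*K$ is self-adjoint, with kernel $\ker K$. It is elliptic, since the symbol of $K$ satisfies
$$|\sigma_K(\xi)X|^2=2|\xi|^2|X|^2+\big(2-\tfrac4n\big)\langle\xi,X\rangle^2 .$$
Let $k\in\mathcal X$. The field $K^*k\in C^{m-1,\alpha}$ is orthogonal to $\ker K$, so $K^*KX=K^*k$ has a solution $X\in C^{m+1,\alpha}$. Then $k-\mathcal L_Xg=z+fg$ with $z$ TT.

In the Bach case, take $c=f$ and $h=z$. Otherwise write $f=c+f_1+f_2$, with $c\in\mathbb R$, $f_1\in\Lambda$ and $f_2\perp\mathbb R\oplus\Lambda$. Then $f_1g$ is a Lie derivative of $g$, and $z+f_2g\in\mathcal V$. So $k$ lies in the range of $d\Phi_0$. $\blacksquare$

## 5. Proof of Theorem 1

The argument below covers the Bach case as well.

Choose $\varepsilon$ so small that (5) applies, with $C\|\gamma-g\|_{C^2}\le2\kappa$, whenever $\|\gamma-g\|_{\mathcal X}<\varepsilon$. For $\tilde g$ near $g$, write $\tilde g=g_1+h$ as in Lemma 4, and take $h^\sharp$ from Lemma 3. The segment from $g_1$ to $\tilde g$ stays within $\varepsilon$ of $g$. By (7), (4) and (5), for $0\le t\le1$,
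$$\boxed{\;dF_{g_1+th}(h^\sharp)=\int_0^td^2F_{g_1+sh}(h,h^\sharp)\,ds\ \ge\ 2\kappa t\,\|h\|_{H^2}^2.\;}\tag{8}$$

**Rigidity.** If $\tilde g$ is critical, the left side of (8) vanishes at $t=1$. Hence $h=0$, and $\tilde g=g_1$ is trivial.

**Stability.** Under (b) we have $h^\sharp=h$, so the left side of (8) is $\frac d{dt}F(g_1+th)$. Integrating over $[0,1]$ and using (7) gives $F(\tilde g)-F(g)\ge\kappa\|\tilde g-g_1\|_{H^2}^2$.

**The space $H^1_\tau$.** Let $J$ be the linearization at $g$ of the gradient of $F$, so that $(Jh,k)=B(h,k)$. In [GV, §§2.2–2.4], $H^1_\tau$ is defined as the space of $C^{4,\alpha}$ solutions of
$$Jh+\theta\,(KK^*)^2h=0\tag{9}$$
with $\int\operatorname{tr}h=0$. In the Bach case one requires $\operatorname{tr}h=0$. Here $\theta$ is a nonzero constant whose value plays no role.

Take $m=2$. Differentiating $dF_{\phi_{tX}^*g}=0$ at $t=0$ gives $B(\mathcal L_Xg,\cdot)=0$ for every $X\in C^{3,\alpha}$.

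Let $h\in H^1_\tau$ and put $X=K^*h$. Pairing (9) with $\mathcal L_Xg$ gives $\|K^*KX\|^2=0$. Hence $KX=0$, and so $\|X\|^2=(h,KX)=0$. Thus $K^*h=0$, and then $Jh=0$ by (9).

It follows that $h=h_0+f_1g$ with $h_0\in\mathcal V$ and $f_1\in\Lambda$, where $f_1=0$ in the Bach case. Since $f_1g$ is a Lie derivative, $B(h_0,h_0^\sharp)=B(h,h_0^\sharp)=0$. By (4), $h_0=0$. Conversely, $f_1g$ solves (9) for every $f_1\in\Lambda$. So $H^1_\tau=\Lambda g$, and $H^1_\tau=0$ in the Bach case. The description of $\Lambda$ in §2 completes the proof. $\blacksquare$

## 6. The statements of Gursky and Viaclovsky

In [GV], *rigid* is the first conclusion of (a) with $m=4$. *Strict local minimizer* is the last conclusion of (b) with $m=2$.

**Corollary 5** ([GV, Theorems 1.2, 1.4, 1.6]). *Suppose $R\ge0$, or $R<0$ and $n\in\{3,4\}$.*

1. *If $\frac2nR,\frac4nR\notin\Sigma_{TT}$, then $g$ is rigid for $\tau=0$. Moreover $H^1_0=0$ unless $(M,g)$ is the round sphere.*
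2. *If $\tau>-\frac1n$ and $\Sigma_{TT}$ misses the closed interval with endpoints $\frac2nR$ and $(\frac4n+2\tau)R$, then $g$ is a strict local minimizer of $F$.*
3. *Let $n=4$. If $\frac R3,\frac R2\notin\Sigma_{TT}$, then $H^1_{-1/3}=0$ and $g$ is Bach-rigid. If $\Sigma_{TT}$ misses the closed interval between these values, then $g$ is a strict local minimizer of $\int|W|^2$, modulo diffeomorphisms and conformal changes.*

*Proof.* In 1 and 2 we have $a>0$, so $\tau>\tau_c$. For $\nu\in\Sigma_0$, the number $2(n-1)\nu+(n-4)R$ is positive. Indeed, it exceeds $(n-2)R\geq 0$ if $R\ge0$, and it is at least $2(n-1)\nu$ if $R<0$ and $n\le4$. So $q>0$ on $\Sigma_0$. The hypotheses on $\Sigma_{TT}$ say exactly that $p\ne0$, respectively $p>0$, on $\Sigma_{TT}$. Now apply Theorem 1(a) and (b).

For 3, the roots of $p$ are $R/2$ and $R/3$. Apply Theorem 1(c) and (6). $\blacksquare$

**The other parameter ranges.** The remaining conditions for rigidity and minimization in [GV, Theorems 4.1–4.4, Lemma 5.4] are also sign conditions on $p$ and $q$. For $p$ this is immediate. For $q$, let $\tau\ne\tau_c$.

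* Suppose $R>0$. Then $q(\frac R{n-1})=(n-2)R(\tau-\tau_1)$, where $\tau_1=\frac{4-3n}{2n(n-1)}$. So $q>0$ on $\Sigma_0$ if $\tau\ge\max(\tau_1,\tau_c)$, and $q<0$ on $\Sigma_0$ if $\tau\le\min(\tau_1,\tau_c)$.
* Suppose $R\le0$. Then $q(0)=(n-4)aR$. So $q$ has the sign of $\tau-\tau_c$ on $\Sigma_0$ whenever $(\tau-\tau_c)(n-4)aR\ge0$. Also $q>0$ on $\Sigma_0$ if $a\ge0$ and $\lambda_1(-\Delta)\ge\frac{n-4}{2(n-1)}|R|$.

**Integrable kernels.** Suppose $\tau>\tau_c$, and only $p\ge0$ on $\Sigma_{TT}$ and $q\ge0$ on $\Sigma_0$. These two inequalities are automatic if $g$ is Ricci-flat. Assume that the finitely many $e_i$ with $b_i=0$ are tangent at $g$ to a smooth finite-dimensional family $g_Q$ of smooth critical metrics. This is the form in which integrability is used in [GV, Proposition 6.2].

Replace $\mathcal V$ by the orthogonal complement in $\mathcal V$ of these $e_i$, and use $\Phi=e^c\phi_X^*g_Q+h$ in Lemma 4. Then $d\Phi_0$ is still onto, (4) holds with $h^\sharp=h$, and (7) holds for $g_1=e^c\phi_X^*g_Q$. So (8) shows that $g$ is a local minimizer.

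We end with the volume comparison, which is deduced as in [GV].

**Corollary 6** (reverse Bishop inequality). *Let $Ric_g=(n-1)g$, and let $g$ be a strict local minimizer for $\tau=0$. This holds for the unit sphere. If $\tilde g$ is $C^{2,\alpha}$-close to $g$ and $Ric_{\tilde g}\le(n-1)\tilde g$, then $V_{\tilde g}\ge V_g$, with equality if and only if $\tilde g$ is isometric to $g$.*

*Proof.* Near $g$ we have $Ric_{\tilde g}>0$, so $|Ric_{\tilde g}|^2\le n(n-1)^2$. Hence
$$n(n-1)^2V_{\tilde g}^{4/n}\ge F(\tilde g)\ge F(g)=n(n-1)^2V_g^{4/n}.$$
Equal volumes force $\tilde g=e^c\phi^*g$ with $c=0$.

It remains to check the unit sphere. For a TT tensor $z$ there, $-\Delta_Lz=-\Delta z+2nz$, and integration by parts gives
$$0\le\|\nabla_iz_{jk}+\nabla_jz_{ki}+\nabla_kz_{ij}\|^2=3\|\nabla z\|^2-6n\|z\|^2 .$$
So $\min\Sigma_{TT}\ge4n>\frac4nR$, and Corollary 5 applies. $\blacksquare$

## References

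[B] A. L. Besse, *Einstein Manifolds*, Springer, 1987.

[BE] G. Bianchi and H. Egnell, A note on the Sobolev inequality, *J. Funct. Anal.* 100 (1991), 18–24.

[BM] A. Bhattacharya and S. Maity, Stability of quadratic curvature functionals at product of Einstein manifolds, arXiv:1808.06370.

[E] D. Ebin, The manifold of Riemannian metrics, *Proc. Sympos. Pure Math.* 15 (1970), 11–40.

[FM] A. Fischer and J. Marsden, Deformations of the scalar curvature, *Duke Math. J.* 42 (1975), 519–547.

[Gr] L. M. Graves, Some mapping theorems, *Duke Math. J.* 17 (1950), 111–114.

[GV] M. J. Gursky and J. A. Viaclovsky, Rigidity and stability of Einstein metrics for quadratic curvature functionals, *J. Reine Angew. Math.* 700 (2015), 37–91. Numbering follows arXiv:1105.4648.

[Ko] O. Kobayashi, On a conformally invariant functional of the space of Riemannian metrics, *J. Math. Soc. Japan* 37 (1985), 373–389.

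[L] A. Lichnerowicz, Propagateurs et commutateurs en relativité générale, *Publ. Math. IHÉS* 10 (1961), 5–56.

[Mu] Y. Muto, Curvature and critical Riemannian metric, *J. Math. Soc. Japan* 26 (1974), 686–697.

[O] M. Obata, Certain conditions for a Riemannian manifold to be isometric with a sphere, *J. Math. Soc. Japan* 14 (1962), 333–340.

[SW] W. Sheng and L. Wang, On variational properties of quadratic curvature functionals, arXiv:1801.02017.

[V] J. A. Viaclovsky, Critical metrics for Riemannian curvature functionals, arXiv:1405.6080.

[Y] J. W. York, Conformally invariant orthogonal decomposition of symmetric tensors on Riemannian manifolds and the initial-value problem of general relativity, *J. Math. Phys.* 14 (1973), 456–464.
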